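\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Online Local Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online {\sc Local Connectivity Augmentation} (LCAP) we are given an \emph{arbitrary} graph $H$ on
$n$ vertices and a set of priced links. Vertex pairs arrive online, and links must be bought
irrevocably so that the edge-connectivity of each pair exceeds its value in $H$. The known
algorithms for online connectivity augmentation assume that $H$ is globally $k$-edge-connected, and
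they rely on the cactus of its $O(n^2)$ minimum cuts. Without this assumption, different requests
have different connectivities and a single request can have exponentially many minimum cuts. The best
previous bound was then the $\tilde O(k\log^3 n)$ of Gupta, Krishnaswamy, and Ravi, where $k$ is the
largest connectivity involved. We reduce the dependence on $k$ from linear to logarithmic.
\begin{description}
\item[Arbitrary base graphs:] There is a randomized polynomial-time algorithm with competitive ratio
  $O(\log^5 n\,\log\log n\,\log k)$.
\item[Connected base graphs:] The ratio improves to $O(\log^4 n\log k)$, and
  $O(\log^5 n\log k)$ is achievable deterministically.
\item[A substitute for the cactus:] For connected $H$, covering the minimum cuts of all vertex pairs,
  at all connectivity levels at once, reduces to one set cover instance of polynomial size. The
  reduction does not depend on the requests and loses a polylogarithmic factor.
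\end{description}
Hajiaghayi and Seddighin ask whether online survivable network design with exact connectivity has a
polylogarithmic competitive ratio. Our results answer this for the basic augmentation step, in which
free edges supply all but one unit of every requirement. The question for larger increments is not
settled here.
\end{abstract}

\section{Introduction}

An existing network is rarely uniform. It has well-connected regions, thin connections between them,
and many relay vertices of low degree. If two sites ask to survive one more failure than they do
today, the cuts to be reinforced are the minimum cuts \emph{between these two sites}. They need not
be minimum cuts of the network.

This leads to the online {\sc Local Connectivity Augmentation Problem} (LCAP). The input is an
undirected multigraph $H$ on a set $V$ of $n$ vertices, called the \emph{base graph}, and a set $L$
of \emph{links} on $V$ with costs $c\ge 0$. Write $\lambda(s,t)$ for the number of edge-disjoint
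$s$--$t$ paths in $H$. Requests $\{s,t\}$ arrive one at a time. On each arrival we must extend the
set $F$ of bought links so that $H+F$ has $\lambda(s,t)+1$ edge-disjoint $s$--$t$ paths. Links cannot
be returned, and we want to minimize $c(F)$. Throughout, $k\ge2$ is an upper bound on $\lambda(s,t)$
over the requests. Our algorithms do not need to know it. If $H$ is simple, we may take $k\le n$.

When $H$ has no edges, LCAP is online Steiner forest, whose competitive ratio is
$\Theta(\log n)$~\cite{IW91,BC97}. When only the global minimum cuts of $H$ matter, it is online
connectivity augmentation. Naor, Umboh, and Williamson~\cite{NUW22} solved that problem for trees.
Garg and Subramanian~\cite{GS26} treated all $k$, with ratio $O(\log n)$ for unit costs and
$O(\log^2 n)$ for general costs. Garg, Hommelsheim, and Lindermayr~\cite{GHL26} then obtained the
optimal $O(\log n)$ for general costs, and Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26}
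studied arrivals of cuts. All of this work starts from a globally $k$-edge-connected graph.

For a general base graph, the available tools come from the online {\sc Survivable Network Design
Problem} (SNDP), where each request names an arbitrary target connectivity. Gupta, Krishnaswamy, and
Ravi~\cite{GKR12} gave an $\tilde O(k\log^3 n)$-competitive algorithm. Whether the factor $k$ can be
made logarithmic has been asked repeatedly; see~\cite{DEHLS18}. It can be removed if the algorithm
may fall short of the targets, by a factor of about $2$~\cite{DEHLS18} or even by a factor
$1+\varepsilon$ at a price of $1/\varepsilon$ in the ratio~\cite{HS26}. Hajiaghayi and
Seddighin~\cite{HS26} leave the exact case open. In LCAP only the last unit of connectivity is
missing, so one would need $\varepsilon<1/k$, and their bound is again linear in $k$.

\subsection{Our Results}

\begin{itemize}
\item \textbf{Arbitrary base graphs.} Our main theorem makes no assumption on $H$, on the costs, or
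on the requested pairs.

\begin{theorem}\label{thm:main}
Online LCAP has a randomized polynomial-time algorithm with competitive ratio
$O(\log^5 n\,\log\log n\,\log k)$.
\end{theorem}

\item \textbf{Connected base graphs.} Here we save a tree embedding, and randomness is not needed.

\begin{theorem}\label{thm:connected}
If $H$ is connected, online LCAP has a randomized $O(\log^4 n\log k)$-competitive algorithm and a
deterministic $O(\log^5 n\log k)$-competitive algorithm. Both run in polynomial time.
\end{theorem}

\item \textbf{A substitute for the cactus.} Both theorems follow from a statement that involves no
online process.

\begin{theorem}\label{thm:structure}
Let $H$ be connected. In polynomial time one can construct a weighted set cover instance, in which
every set is a set of links and is priced at their total cost, and assign to every vertex pair a
collection of elements, so that the following hold for every feasible set $R$ of requests.
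\begin{enumerate}
\item Any family of sets that covers the elements of the pairs in $R$ serves all requests in $R$.
\item These elements have a fractional cover of cost $O(\log^2 n\log k)\cdot\OPT(R)$.
\end{enumerate}
\end{theorem}
\end{itemize}

\noindent\textbf{Remark.} The ratio of LCAP is $\Omega(\log n)$~\cite{IW91,GKR12}. We have not
optimized the exponents in the ratio or in the running time. Our proofs use that the base graph is
fixed in advance. Thus they cannot simply be iterated to raise connectivities by more than one, and
a polylogarithmic ratio for all of online SNDP does not follow.

\subsection{Our Technique}

A small example shows what is new. Let $H$ consist of $k$ paths $s,a_i,b_i,t$, and let the links be
$sb_i$ and $a_it$. There are $3^k$ minimum $s$--$t$ cuts. To cover them all we must buy \emph{both}
links of some index $i$, so rounding a fractional solution link by link fails. In general a solution
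is a long walk that alternates between links and edges of $H$, the latter taken against the flow.
These walks are directed, the directions depend on the request, and an optimal solution may share
parts of them among many requests of different connectivities. We proceed in three steps.

First, we split each request into polynomially many families of cuts, called \emph{cells}. We give
each pair a \emph{type}, which records its connectivity and the size of its largest minimum cut, both
up to a factor of two. We then classify the minimum cuts of a pair by how they divide the vertices of
\emph{all} pairs of the same type. Surprisingly, only polynomially many divisions occur. The size
parameter is essential: if many other terminals can be placed independently on either side of a cut,
then most of them have much smaller cuts of their own.

Second, we fix a type, a link, and a budget $\beta$. We consider all cells of this type that can be
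covered by a walk of cost at most $\beta$ through this link. We prove that a single link set of cost
$69\beta$, which we call a \emph{bundle}, covers all of them. This is the heart of the paper. The
walks may start in many different places, but uncrossing lets one cell borrow the beginning of
another cell's walk. If many starting points were really needed, we could build more divisions than
the first step allows.

Third, we regard cells as elements and bundles as sets. Each link $\ell$ of an optimal solution puts
weight $2c(\ell)/\beta$ on its bundles of budget $\beta$. A walk of cost about $\beta$ then collects
total weight at least one, which gives a cheap fractional cover.

\subsection{Further Related Work}

Offline, LCAP is an uncrossable covering problem and has a $2$-approximation~\cite{WGMV95}. Qian,
Umboh, and Williamson~\cite{QUW18} gave an online primal-dual method for proper requirement
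functions, which does not capture augmentation. Online augmentation of vertex connectivity is studied
in~\cite{LMT26}.

Several of our ingredients are borrowed. The description of minimum $s$--$t$ cuts by a digraph is due
to Picard and Queyranne~\cite{PQ80}. Dinitz and Vainshtein~\cite{DV00} described the minimum cuts
that split \emph{one} terminal set. Proposition~\ref{prop:star} is a form of their three-star lemma,
and Lemma~\ref{lem:classes} parallels their analysis of stretched units. The use of a low-stretch
spanning tree in Appendix~\ref{app:connected} follows~\cite{GKR12}. The closest precursor of our
bundles is the use in~\cite{GHL26} of a constant number of representative links for a chain of cuts
on a cycle. We need representatives for whole walks, and for cuts that neither form a chain nor have
the same value.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} collects notation and basic propositions. Section~\ref{sec:alg} presents the
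algorithm and proves the three theorems, assuming two lemmas. These are proved in
Sections~\ref{sec:cells} and~\ref{sec:bundles}. The appendices prove the propositions of
Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

An algorithm is \emph{$\gamma$-competitive} if its expected cost is at most $\gamma\cdot\OPT$ on every
feasible request sequence fixed in advance, where $\OPT$ is the cost of the cheapest link set serving
the sequence. Among parallel links we keep only a cheapest one, so $|L|\le n^2$.

For $X,Y\subseteq V$ disjoint, $e(X,Y)$ is the number of edges of $H$ between them, and
$d(X)=e(X,V\setminus X)$. We will often use the identity
\begin{equation}\label{eq:sub}
d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2e(X\setminus Y,\,Y\setminus X),
\end{equation}
which holds for all $X,Y\subseteq V$ and implies that $d$ is submodular. A set \emph{separates} $s$ and
$t$ if it contains exactly one of them. It is a \emph{mincut for $\{s,t\}$} if in addition its
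$d$-value is $\lambda(s,t)$. A link \emph{covers} a set that separates its ends, and a link set covers
a family if every member is covered by one of its links. By Menger's theorem, $F$ serves $\{s,t\}$ if
and only if it covers all mincuts for $\{s,t\}$. We put $\lambda(v,v)=\infty$ and recall that
$\lambda(u,w)\ge\min\{\lambda(u,v),\lambda(v,w)\}$.

\paragraph{Two reductions.} The first lets us assume that $H$ is connected
(Appendix~\ref{app:connected}). The second summarizes what we need about online set
cover (Appendix~\ref{app:cover}).

\begin{proposition}\label{prop:connected}
A $\gamma(n,k)$-competitive polynomial-time algorithm for connected base graphs yields a randomized
polynomial-time $O(\gamma(n,k)\log n\log\log n)$-competitive algorithm for all base graphs.
\end{proposition}

\begin{proposition}[\cite{AAABN09,BN09}]\label{prop:cover}
Suppose a weighted set cover instance with $N$ elements and $M$ sets is known, and some of its
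elements arrive online. Let $\LP$ be the cost of an optimal fractional cover of the arriving elements.
They can be covered online in polynomial time, at expected cost $O(\log M\log N)\cdot\LP$ by a
randomized algorithm and at cost $O(\log M\log^2 N)\cdot\LP$ by a deterministic one.
\end{proposition}

\paragraph{Uncrossing.} The next three propositions are proved in Appendix~\ref{app:cuts}.

\begin{definition}[Aligned cuts]
Let $X$ be a mincut for $\{s,t\}$ and $X'$ a mincut for $\{s',t'\}$. They are \emph{aligned} if
$d(X\cap X')+d(X\cup X')=d(X)+d(X')$ and each of $X\cap X'$ and $X\cup X'$ is a mincut for at least
one of the two pairs.
\end{definition}

\begin{proposition}\label{prop:align}
In this situation, $X$ is aligned with $X'$ or with $V\setminus X'$. If some edge of $H$ has one end
in $X\cap X'$ and the other outside $X\cup X'$, then $X$ is aligned with $X'$.
\end{proposition}

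\begin{proposition}[Three-star lemma]\label{prop:star}
Let $H$ be connected. For $i=1,2,3$, let $X_i$ be a mincut for $\{a_i,b_i\}$, where $a_i\in X_i$ and
$a_i$ lies in neither of the other two sets. Then $X_1\cap X_2\cap X_3=\emptyset$.
\end{proposition}

We call $a_1,a_2,a_3$ the \emph{private vertices} of the three sets.

\begin{proposition}\label{prop:separate}
Let $\lambda(a,b)\ge\kappa$ and $\lambda(a',b')\ge\kappa$. If some mincut for $\{a,b\}$ separates $a'$
and $b'$, then $\lambda(a,a')\ge\kappa$.
\end{proposition}

\section{An $O(\log^4 n\log k)$-Competitive Algorithm for Connected Base Graphs}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:bundles}, $H$ is connected.

\subsection{Cells and Routes}

Fix a root $\rho\in V$. For an ordered pair $p=(s,t)$ of distinct vertices, let $\cL(p)$ be the family
of mincuts for $\{s,t\}$ that contain $s$ and avoid $\rho$. By submodularity it is closed under union
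and intersection. A link set serves $\{s,t\}$ if and only if it covers $\cL(s,t)$ and $\cL(t,s)$. We
ignore ordered pairs with $\cL(p)=\emptyset$. For the others, $B(p)$ denotes the largest member of
$\cL(p)$.

\begin{definition}[Types and cells]
The \emph{type} of $p=(s,t)$ is the pair $\tau=(\kappa,\sigma)$ of powers of two with
\[
\kappa\le\lambda(s,t)<2\kappa\qquad\text{and}\qquad \sigma\le |B(p)|<2\sigma .
\]
Let $T_\tau$ consist of $\rho$ and of both vertices of every pair of type $\tau$, requested or not.
The \emph{trace} of a set $S$ is $S\cap T_\tau$. Group the members of $\cL(p)$ by their traces. Each
group is a \emph{cell} of type $\tau$ with \emph{owner} $p$.
\end{definition}

\begin{lemma}\label{lem:fewcells}
The total number of cells is $N\le n^2(n+1)^8$, and their traces can be listed in polynomial time.
\end{lemma}

Every set with the trace of a cell $C$ separates the owner and avoids $\rho$. Hence $C$ consists
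exactly of the sets that minimize $d$ among all sets with that trace. So $C$ is closed under union and
intersection. Let $A(C)$ be its smallest member and $B(C)$ its largest. A vertex of
$B(C)\setminus A(C)$ is \emph{free} in $C$. For $x\in B(C)$, there is an \emph{arc} $x\to y$ in $C$ if
every member of $C$ that contains $x$ also contains $y$. All of this can be computed by minimum cut
computations.

\begin{definition}[Routes]
A \emph{route} of $C$ is a sequence of distinct vertices $v_0,\dots,v_h$ such that $v_0\in A(C)$, the
vertices $v_1,\dots,v_{h-1}$ are free, $v_h\notin B(C)$, and each step from $v_i$ to $v_{i+1}$ is made
along a specified link or arc. Its cost is the total cost of its links.
\end{definition}

\begin{lemma}\label{lem:route}
A link set $F$ covers $C$ if and only if $C$ has a route whose links lie in $F$.
\end{lemma}

\begin{proof}
A route starts inside every member of $C$ and ends outside it. No arc leaves a member, so some link of
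the route does. Conversely, let $S$ be the set of vertices reachable from $A(C)$ along arcs and links of
$F$. Suppose $S\subseteq B(C)$. For $x\in S$, the smallest member containing $x$ is $\{y:x\to y\}$,
which lies in $S$. Then $S$ is a union of members, so it is a member, and $F$ does not cover it. Thus
if $F$ covers $C$, a vertex outside $B(C)$ is reachable. A sequence with the fewest steps from $A(C)$ to
such a vertex is a route.
\end{proof}

\begin{lemma}\label{lem:bundle}
For every type $\tau$, every link $uv$ with a direction, and every real $\beta\ge c(uv)$, there is a
link set $K(\tau,u,v,\beta)$ of cost at most $69\beta$ with the following property. It covers every
cell of type $\tau$ that has a route of cost at most $\beta$ passing along this link from $u$ to $v$.
Over all parameters there are only $n^{O(1)}$ distinct such sets, and they can be listed in polynomial
time.
\end{lemma}

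We call these sets \emph{bundles}. Lemmas~\ref{lem:fewcells} and~\ref{lem:bundle} are proved in
Sections~\ref{sec:cells} and~\ref{sec:bundles}.

\subsection{Algorithm}

Before any request arrives, form the set cover instance whose elements are the cells and whose sets
are the bundles. A bundle $K$ costs $c(K)$ and contains the cells that it covers, which can be tested
by Lemma~\ref{lem:route}. When $\{s,t\}$ arrives:
\begin{enumerate}
\item Present all cells owned by $(s,t)$ or $(t,s)$ to an algorithm from
Proposition~\ref{prop:cover}.
\item Buy all links in the bundles that it selects.
\end{enumerate}

\subsection{Analysis via a Fractional Cover}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Use the instance above and assign to $\{s,t\}$ the cells of $(s,t)$ and $(t,s)$. These cells partition
$\cL(s,t)$ and $\cL(t,s)$, so the first claim holds.

For the second claim, let $O$ be an optimal solution for $R$ and write $\OPT=c(O)$. For each cell $C$
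of a requested pair, Lemma~\ref{lem:route} gives a route with links in $O$. Let $r(C)\le\OPT$ be its
cost. Every route contains a link.

If $r(C)\le\OPT/N$, give weight one to the bundle of the type of $C$ for some link of the route, with
budget $r(C)$. This covers $C$, and all these bundles together cost at most $69\,\OPT$.

For the other cells, consider every type $\tau$ of a requested pair, every budget
$\beta=\OPT/2^i$ with $0\le i\le\log_2N$, and both directions of every link $uv\in O$ with
$c(uv)\le\beta$. Add weight $2c(uv)/\beta$ to $K(\tau,u,v,\beta)$. If $r(C)>\OPT/N$, then
$\beta/2<r(C)\le\beta$ for one of these budgets. By Lemma~\ref{lem:bundle}, each link of the route
contributes a bundle that covers $C$. Their total weight is $2r(C)/\beta>1$.

Each choice of type, budget and directed link adds at most
$(2c(uv)/\beta)\cdot69\beta=138\,c(uv)$ to the cost. There are $O(\log k\log n)$ types and
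$O(\log N)=O(\log n)$ budgets. So the fractional cover costs $O(\log^2 n\log k)\cdot\OPT$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:connected} and~\ref{thm:main}]
The instance has $n^{O(1)}$ elements and sets. The elements presented depend only on the requests, and
not on the random choices of the set cover algorithm. Theorem~\ref{thm:structure} and
Proposition~\ref{prop:cover} therefore give Theorem~\ref{thm:connected}. Applying
Proposition~\ref{prop:connected} to its randomized algorithm gives Theorem~\ref{thm:main}.
\end{proof}

\section{Every Request Has Polynomially Many Cells}\label{sec:cells}

Call $w\ge2$ vertices $v_1,\dots,v_w$ \emph{independent} for a family of sets if, for all $i\ne j$,
some member contains $v_i$ but not $v_j$. This notion does not change when all members are replaced by
their complements.

\begin{lemma}\label{lem:width}
If $p$ has type $\tau$, then at most $8$ vertices of $T_\tau$ can be independent for $\cL(p)$.
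\end{lemma}

\begin{proof}
Let $p=(s,t)$ and $\tau=(\kappa,\sigma)$, and let $v_1,\dots,v_w\in T_\tau$ be independent. Let $S_i$
be the smallest member of $\cL(p)$ containing $v_i$. Then $v_j\notin S_i$ for $j\neq i$. Call the index
$i$ \emph{near} if $\lambda(v_i,s)\ge\kappa$ and \emph{far} otherwise.

\medskip\noindent\emph{At most three indices are near.}
Suppose there are $w_1\ge2$ near indices. Let $S$ be the union of the $S_i$ over near $i$. For near
$i$, let $S^{i}$ be the union of the $S_j$ over near $j\ne i$, and let $D_i=S\setminus S^{i}$. The sets
$D_i$ are disjoint, and $D_i$ contains $v_i$ but not $s$. Both $S$ and $S^i$ are in $\cL(p)$, so
\[
0=d(S)-d(S^i)=e(D_i,V\setminus S)-e(D_i,S^i).
\]
Thus $2e(D_i,V\setminus S)=d(D_i)\ge\kappa$. Summing over near $i$ gives
$w_1\kappa/2\le d(S)<2\kappa$, so $w_1\le3$.

\medskip\noindent\emph{At most five indices are far.}
Suppose there are $w_2\ge3$ far indices. From now on $i$ and $j$ denote distinct far indices. Since
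$v_i\in S_i$, we have $v_i\neq\rho$, so $v_i$ belongs to a pair $p_i$ of type $\tau$. The two vertices
of $p_i$ are $\kappa$-edge-connected to each other, so neither is $\kappa$-edge-connected to $s$. By
Proposition~\ref{prop:separate}, no mincut for $p$ separates $p_i$, and no mincut for $p_i$ separates
$p$. In particular $S_i$ contains both vertices of $p_i$, and $S_j$ contains neither.

Let $X_i$ be whichever of $B(p_i)$ and $V\setminus B(p_i)$ avoids $s$ and $t$. It is a mincut for
$p_i$. Let $z_i$ be the vertex of $p_i$ that it contains. The three mincuts
\[
X_i,\qquad S_j,\qquad V\setminus S_i
\]
have private vertices $z_i$, $s$ and $t$, respectively. By Proposition~\ref{prop:star} they have no
common vertex. Since $z_j\in S_j\setminus S_i$, we conclude that $z_j\notin X_i$.

Consequently any three of the sets $X_i$ have the private vertices $z_i$. By
Proposition~\ref{prop:star} again, no vertex lies in three of them. In particular, all but at most two
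avoid $\rho$. If $X_i$ avoids $\rho$, then $X_i=B(p_i)$, so $|X_i|\ge\sigma$.

Such a set $X_i$ lies inside $B(p)$. Indeed, $z_i\in S_i\subseteq B(p)$, so $X_i\cap B(p)$ separates
$p_i$ and $d(X_i\cap B(p))\ge d(X_i)$. Submodularity gives $d(X_i\cup B(p))\le d(B(p))$. The set
$X_i\cup B(p)$ contains $s$ and avoids $t$ and $\rho$. So it belongs to $\cL(p)$ and equals $B(p)$.

We have found $w_2-2$ subsets of $B(p)$, each of size at least $\sigma$, that contain every vertex at
most twice. Hence $(w_2-2)\sigma\le2|B(p)|<4\sigma$, and $w_2\le5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fewcells}]
Let $p$ have type $\tau$, and let $Z$ be the trace of a member of $\cL(p)$. For $I\subseteq Z$, let
$S(I)$ be the smallest member containing $I$. Then $S(Z)$ has trace $Z$. Choose an inclusion-minimal
$I\subseteq Z$ such that $S(I)$ has trace $Z$. If every member containing $v\in I$ also contained some
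other $v'\in I$, we could drop $v'$. So $|I|\le1$ or $I$ is independent, and Lemma~\ref{lem:width} gives
$|I|\le8$. Thus $p$ owns at most $(n+1)^8$ cells. We find them by trying all sets $I$ of size at most
$8$, with one minimum cut computation each.
\end{proof}

\section{Covering Many Cells Through One Link}\label{sec:bundles}

In this section we prove Lemma~\ref{lem:bundle}. Fix a type $\tau$ and write $T=T_\tau$. All cells are
of type $\tau$.

The \emph{mirror} of a cell $C$ is $\overline C=\{V\setminus S:S\in C\}$. It has the same owner as $C$,
and it also consists of the minimizers of $d$ among the sets with a fixed trace. We define $A$, $B$,
free vertices and arcs for mirrors as we did for cells. The families $C$ and $\overline C$ have the same
free vertices. Between free vertices, the arcs of $\overline C$ are the reversed arcs of $C$. In the
next subsection, each of $C$ and $C'$ may be a cell or a mirror.

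\subsection{Comparing Two Cells}

\begin{lemma}\label{lem:nested}
Let $X\in C$, and let $W$ be a mincut for some pair of vertices in $T$. If $W\cap T\subseteq X$, then
$X\cup W\in C$. If $X\cap T\subseteq W$, then $A(C)\subseteq W$.
\end{lemma}

\begin{proof}
No set with the trace of $W$ has a smaller $d$-value than $W$. In the first case $X\cap W$ has the
trace of $W$, so submodularity gives $d(X\cup W)\le d(X)$. As $X\cup W$ has the trace of $X$, it lies
in $C$. In the second case $X\cup W$ has the trace of $W$, and the same argument gives $X\cap W\in C$.
\end{proof}

Suppose $X\in C$ and $X'\in C'$ are aligned with respect to the two owners. Then so are any $Y\in C$ and
$Y'\in C'$. To see this, note that $Y\cap Y'$ and $Y\cup Y'$ have the traces of the mincuts $X\cap X'$
and $X\cup X'$, so their $d$-values are at least as large. By submodularity, equality holds for both.
In this case we say that $C$ and $C'$ are \emph{aligned}. By Proposition~\ref{prop:align}, $C$ is
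always aligned with $C'$ or with $\overline{C'}$.

\begin{lemma}\label{lem:transfer}
If $C$ and $C'$ are aligned and $Y\in C'$, then some member of $C$ contains exactly the same free
vertices of $C$ as $Y$ does.
\end{lemma}

\begin{proof}
By alignment, $W=B(C)\cap Y$ is a mincut for one of the owners. Its trace lies in the trace of $C$. By
Lemma~\ref{lem:nested}, $A(C)\cup W\in C$, and this member has the required property.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $u\in V$. The cells and mirrors in which $u$ is free can be split into two classes such that any
two in the same class are aligned.
\end{lemma}

\begin{proof}
Let $U(C)$ be the set of vertices that lie in exactly the same members of $C$ as $u$ does. Note that
$U(C)=U(\overline C)$. We claim that $U(C)=U(C')$ whenever $u$ is free in both. We may assume that $C$
and $C'$ are aligned. Every $x\in U(C)$ is free in $C$, and no member of $C$ separates $x$ and $u$. By
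Lemma~\ref{lem:transfer}, no member of $C'$ separates them either. So $U(C)\subseteq U(C')$, and the
claim follows by symmetry.

Call this common set $U$. It contains $u$ and avoids $T$. Since $H$ is connected, it has an edge $xy$
with $x\in U$ and $y\notin U$. Every $C$ in which $u$ is free has a member that separates $x$ and $y$.
Put $C$ in the first class if some member contains $x$ but not $y$, and in the second class otherwise.
Two families in the same class have members that contain the same end of $xy$ and avoid the other end.
They are aligned by Proposition~\ref{prop:align}.
\end{proof}

\subsection{A Constant Number of Approaches Suffices}

Let $u$ be free in $C$. An \emph{approach} to $u$ in $C$ is a sequence $v_0,\dots,v_h=u$ of distinct
vertices such that $v_0\in A(C)$, all other vertices are free in $C$, and each step is made along a link
or an arc of $C$. We call $v_0$ its \emph{start}. Its cost is the total cost of its links. The next
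lemma shows that other cells can use it as well.

\begin{lemma}\label{lem:borrow}
Consider an approach to $u$ in $C$ with start $a$. If $C'$ is aligned with $C$ and $a\in A(C')$, then
the links of the approach cover every member of $C'$ that avoids $u$.
\end{lemma}

\begin{proof}
Let $Y\in C'$ avoid $u$. Since $a\in Y$, some step goes from a vertex $x\in Y$ to a vertex $y\notin Y$.
The vertex $y$ is free in $C$, and $x$ is free or lies in $A(C)$. So the member of $C$ given by
Lemma~\ref{lem:transfer} contains $x$ but not $y$. The step is therefore not an arc of $C$. It is a
link, and it covers $Y$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $u\in V$ and $\beta\ge0$. Let $\cC$ be the collection of all cells in which $u$ is free and has an
approach of cost at most $\beta$. In polynomial time we can find a link set of cost at most $34\beta$
that covers, in every $C\in\cC$, all members that avoid $u$. The same holds with mirrors in place of
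cells.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classes}, it suffices to spend $17\beta$ on a subcollection $\cC'\subseteq\cC$ whose
members are pairwise aligned. Fix a cheapest approach to $u$ in each $C\in\cC'$. The starts of these
approaches meet every set $A(C)$ with $C\in\cC'$. Choose an inclusion-minimal set of starts
$a_1,\dots,a_w$ that still does so. For each $a_i$, take the links of one of the fixed approaches that
starts there. These links cost at most $w\beta$, and by Lemma~\ref{lem:borrow} they cover all the
required sets. It remains to prove $w\le17$.

By minimality, for each $i$ there is $C_i\in\cC'$ such that $A_i=A(C_i)$ contains $a_i$ and no other
$a_j$. Let $p_i$ be its owner. For $i\ne j$, alignment shows that $A_i\cup A_j$ is a mincut for $p_i$ or
for $p_j$. Counting pairs, there are an index $h$ and a set $J$ of at least $(w-1)/2$ other indices such
that
\[
Y_j=A_h\cup A_j\quad\text{is a mincut for $p_h$ for every $j\in J$.}
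\]
Assume $|J|\ge2$, as otherwise $w\le3$.

In the case of cells, each $Y_j$ contains the first vertex of $p_h$ and avoids $\rho$, so
$Y_j\in\cL(p_h)$. In the case of mirrors, $Y_j$ contains the second vertex of $p_h$ and contains $\rho$,
so $V\setminus Y_j\in\cL(p_h)$. In both cases, every union of sets $Y_j$ is a mincut for $p_h$.

For $j\in J$, let $Y^{j}$ be the union of the $Y_i$ over $i\in J\setminus\{j\}$. Then
$a_j\in A_j\setminus Y^j$. If $A_j\cap T$ were contained in $Y^j$, Lemma~\ref{lem:nested} would give
$A_j\subseteq Y^j$. So there is a vertex
\[
z_j\in(A_j\cap T)\setminus Y^j .
\]
Now $Y_j$ contains $z_j$, and it avoids $z_i$ for every other $i\in J$ because $Y_j\subseteq Y^i$. Hence
the vertices $z_j\in T$ are independent for $\cL(p_h)$. Lemma~\ref{lem:width} gives $|J|\le8$, and so
$w\le17$.
\end{proof}

\subsection{Building the Bundles}

\begin{proof}[Proof of Lemma~\ref{lem:bundle}]
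Let $K(\tau,u,v,\beta)$ consist of the link $uv$, the link set of Lemma~\ref{lem:few} for $u$ and
cells, and the link set of Lemma~\ref{lem:few} for $v$ and mirrors. Its cost is at most
$\beta+34\beta+34\beta=69\beta$.

Suppose a cell $C$ has a route of cost at most $\beta$ that passes along the link from $u$ to $v$. Then
$u\in B(C)$ and $v\notin A(C)$. Let $S\in C$.
\begin{itemize}
\item If $u\notin S$, then $u$ is free in $C$. The part of the route up to $u$ is an approach to $u$ of
cost at most $\beta$. So the link set for $u$ covers $S$.
\item If $v\in S$, then $v$ is free in $C$. The part of the route from $v$ onward, read backwards, is an
approach to $v$ in $\overline C$. (Its first step is a link, since no arc of $C$ leaves $B(C)$.) So the
link set for $v$ covers $V\setminus S$, and hence $S$.
\item Otherwise $u\in S$ and $v\notin S$, and the link $uv$ covers $S$.
\end{itemize}
Finally, for fixed $\tau,u,v$, the bundle depends on $\beta$ only through the two collections $\cC$ in
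Lemma~\ref{lem:few}. These grow with $\beta$, so they change at most $2N$ times, at values found by
shortest path computations. There are at most $n^2$ types and $2n^2$ directed links. Thus there are
$n^{O(1)}$ bundles, and they can be listed in polynomial time.
\end{proof}

\appendix

\section{Reducing to a Connected Base Graph}\label{app:connected}

We use the following consequence of the theorem of Abraham and Neiman~\cite{AN19}; see also the
discussion of samplers in~\cite{HS26}. In a connected graph with at most $n$ vertices and nonnegative
edge costs, one can sample in polynomial time a spanning tree in which, for every edge $\ell$, the path
between the ends of $\ell$ has expected cost at most $\alpha\,c(\ell)$, where
$\alpha=O(\log n\log\log n)$.

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
We may treat the components of $H+L$ separately, so assume $H+L$ is connected. Contract each component
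of $H$ and sample a spanning tree $Q\subseteq L$ of the resulting graph. For a link $\ell$, let
$Q(\ell)$ be the path of $Q$ between the components containing its ends. Let $O$ be an optimal solution
and $\Gamma=\sum_{\ell\in O}c(Q(\ell))$. Then $\mathbb E[\Gamma]\le\alpha\,\OPT$.

If $s$ and $t$ lie in different components of $H$, serve $\{s,t\}$ by buying the path of $Q$ between
these components. Each link $f$ on this path defines a cut that separates $s$ and $t$ and contains no
edge of $H$. Some $\ell\in O$ covers this cut, and then $f\in Q(\ell)$. So all these purchases together
cost at most $\Gamma$.

Pass every other request to the given algorithm, run on the connected base graph $H^+=H+Q$ with link
costs $c^+(\ell)=c(\ell)+c(Q(\ell))$. When it buys $\ell$, we buy $\ell$ and $Q(\ell)$. The links of $Q$
are bridges of $H^+$. So a pair inside a component of $H$ has the same connectivity in $H^+$ as in $H$,
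and its mincuts in $H^+$ are mincuts in $H$. Thus $O$ is feasible for the new instance, where it costs
$\OPT+\Gamma$. This proves the cost bound.

For feasibility, let $s,t$ lie in a component $D$ of $H$, and let $S$ be a mincut for $\{s,t\}$ in $H$.
Then $S$ splits no other component. Suppose our links do not cover $S$. Each branch of $Q$ at $D$ is
attached to one vertex of $D$. For $x\notin D$, let $\pi(x)$ be the attachment vertex of the branch
containing $x$. For $x\in D$, let $\pi(x)=x$. The set $S^+=\{x:\pi(x)\in S\}$ is a mincut for $\{s,t\}$
in $H^+$, so the given algorithm has bought a link $\ell=uv$ that covers it. Since $\pi(u)\ne\pi(v)$, the
path $Q(\ell)$ visits $D$. It joins $u$ to $\pi(u)$ and $v$ to $\pi(v)$ using bought links and unsplit
components. As no bought link covers $S$, the vertices $u$ and $\pi(u)$ are on the same side of $S$, and
so are $v$ and $\pi(v)$. Hence $\ell$ covers $S$, a contradiction.
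\end{proof}

\section{Proof of Proposition~\ref{prop:cover}}\label{app:cover}

Buchbinder and Naor~\cite{BN09} maintain online a nondecreasing fractional cover $x$ of cost
$O(\log M)\cdot\LP$. Give each set an independent threshold, distributed as the minimum of
$\lceil2\ln N\rceil$ uniform numbers in $[0,1]$. Buy the set once its $x$-value reaches the threshold.
This costs $O(\log M\log N)\cdot\LP$ in expectation. An arriving element stays uncovered with
probability at most $N^{-2}$. In that case buy the cheapest set containing it, which costs at most
$\LP$.

The deterministic algorithm of Alon et al.~\cite{AAABN09} pays $O(\log M\log N)$ times the cost of an
optimal integral cover. That cost is at most $(1+\ln N)\LP$, by the standard bound on the integrality
gap of set cover. \qed

\section{Proofs of the Uncrossing Propositions}\label{app:cuts}

\begin{proof}[Proof of Proposition~\ref{prop:align}]
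Alignment is preserved when both sets are complemented. So for the first claim we may complement either
set, and we may rename the vertices within a pair.

Suppose $X$ does not separate $s'$ and $t'$. Arrange that $s',t'\notin X$, then that $s\in X\cap X'$.
Now $X\cap X'$ separates $s$ and $t$, and $X\cup X'$ separates $s'$ and $t'$. By submodularity, both are
mincuts for these pairs and the required equality holds. The case in which $X'$ does not separate $s$
and $t$ is symmetric.

Otherwise each set separates both pairs, so $d(X)=d(X')=\lambda(s,t)$. Arrange that $s\in X\cap X'$.
Then $X\cap X'$ and $X\cup X'$ both separate $s$ and $t$, and submodularity again gives alignment.

For the second claim, suppose $X$ is aligned with $Y=V\setminus X'$. By~\eqref{eq:sub}, no edge joins
$X\setminus Y=X\cap X'$ to $Y\setminus X=V\setminus(X\cup X')$. If such an edge exists, the first claim
therefore shows that $X$ is aligned with $X'$.
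\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Let $P_i$ be the set of vertices that lie in $X_i$ and in neither of the other two sets, and let
$P_0=X_1\cap X_2\cap X_3$. We claim that
\[
d(X_1)+d(X_2)+d(X_3)\ \ge\ d(P_0)+d(P_1)+d(P_2)+d(P_3).
\]
Label each vertex by its membership vector in $\{0,1\}^3$. An edge contributes the Hamming distance of
its two labels to the left side. The sets $P_0,\dots,P_3$ are the four label classes of odd weight. An
edge with equal labels contributes nothing to the right side. Any other edge contributes at most one,
unless its labels are distinct odd vectors, in which case it contributes two to both sides. This proves
the claim.

For $i=1,2,3$, the set $P_i$ separates $a_i$ and $b_i$, so $d(P_i)\ge d(X_i)$. Hence $d(P_0)=0$. Since
$H$ is connected and $P_0\ne V$, the set $P_0$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
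Let $X$ be the given mincut. Suppose some set $Y$ with $d(Y)<\kappa$ contains $a$ but not $a'$. It
separates neither pair, so $a,b\in Y$ and $a',b'\notin Y$. Then $X\cap Y$ separates $a$ and $b$, while
$X\cup Y$ separates $a'$ and $b'$. Therefore
$d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y)\ge d(X)+\kappa$, a contradiction.
\end{proof}

\end{document}
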